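# Short proofs for drawings of graphs with one forbidden cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** A drawing of a graph cuts the sphere into cells, and it is $\mathfrak c$-free if no cell has the type $\mathfrak c$. For every type but one, Hahn, Ueckerdt, and Vogtenhuber [JGAA 2026] decided whether simple or non-homotopic $\mathfrak c$-free drawings can have superlinearly many edges. We give a short, self-contained proof of this classification. For its hardest case, the triangle with exactly one vertex, we glue six copies of one square tile into a cube. This gives simple drawings with $\Omega(n^2)$ edges, which improves the known $\Omega(n^{3/2})$ and confirms a conjecture of these authors. We also give a short proof of their theorem that every connected simple graph other than $K_3$, $K_4$, and the stars has a simple drawing with a crossing on every cell.

## 1 Introduction

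A basic question about any drawing style is its *edge density*, the largest number of edges that it permits on $n$ vertices. We consider the styles obtained by forbidding one type of cell. Five types play a special role. The types $3_0$, $4_0$, and $5_0$ are the triangle, quadrilateral, and pentagon whose corners are all crossings. The types $4_1$ and $5_2$ are the triangles with exactly one and exactly two vertices among their corners.

**Our contribution.** The main result of Hahn, Ueckerdt, and Vogtenhuber [4] is that, among the types other than $4_0$, exactly $3_0$ and $5_0$ force linear edge density when forbidden. We prove it in the following stronger form.

**Theorem 1.** *Let $\mathfrak c$ be a cell type.*

1. *If $\mathfrak c\in\{3_0,5_0\}$, then both simple and non-homotopic $\mathfrak c$-free drawings have edge density $\Theta(n)$. For $5_0$ and $n\ge3$ the density is at most $6n-12$, which simple drawings attain for infinitely many $n$.*
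2. *If $\mathfrak c=4_1$, then there are simple $\mathfrak c$-free drawings with $n^2/54-O(n)$ edges, and non-homotopic ones of simple graphs with $n^2/18-O(n)$ edges.*
3. *If $\mathfrak c\notin\{3_0,4_0,5_0,4_1\}$, then $K_n$ has a simple $\mathfrak c$-free drawing for all large $n$.*
4. *If all drawings are allowed, then $K_n$ has a $\mathfrak c$-free drawing for all $n\ge5$.*

The main simplification is in part 2. In [4], a construction on the torus is cut open to give simple drawings with $\Omega(n^{3/2})$ edges. A separate construction, which threads three graphs through each other, gives the non-homotopic bound. We obtain both of our bounds from one tile. Six copies give the simple drawing, whose existence is conjectured in [4, Section 8], and two copies give the non-homotopic one.

The second simplification concerns drawings with a crossing on every cell (Theorem 11). The proof in [4, Section 7] applies several exchange arguments to a crossing-maximal convex drawing and quotes a separate result for complete graphs. We fix the positions of at most five vertices in one explicit drawing.

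The classification does not involve the sharper constants for $3_0$, the linear lower bounds for $4_0$, or the results on quasiplanarity in [4], and we do not reprove these.

**Related work.** Several ideas below come from [4]. Most importantly, that paper avoids $4_1$-cells by opening a multiple crossing into a cell for a vertex, and it lets copies of a graph provide such cells for one another. Our additions are the tile and its gluings. Constructions 3 and 7 are also from [4], and Construction 5 is a variant of a local redrawing used there. Straight-line drawings with cells like those in Construction 3 were found by Balko, Brötzner, Klute, and Tkadlec [2].

Our upper bounds are a condensed form of the counting in [1, 4, 7]. For $3_0$, Ackerman and Tardos [1] proved the sharp bound $8n-20$. As noted in [4], the bound for $5_0$ can also be extracted from [3]. Harborth and Mengersen studied drawings of $K_n$ without uncrossed edges [5] and introduced the *twisted drawing* [6] (see also [8]) that we use in Theorem 11.

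**Outline.** Section 2 contains the definitions and a counting lemma. Parts 3 and 4 of Theorem 1 are proved in Section 3, part 1 in Section 4, and part 2 in Section 5. Section 6 treats cells without crossings. Section 3 uses Theorems 6 and 11, whose proofs do not depend on it.

## 2 Preliminaries: Drawings and Their Cells

Graphs may have parallel edges but no loops. All drawings are on the sphere and have a connected image. Edges are simple arcs with no vertex in their interior. Two edges meet finitely often, and only in common endpoints or proper crossings. No three edges cross in one point. When a construction produces such a point, we tacitly remove it by a small perturbation.

A drawing is *simple* if no two edges meet more than once. A *lens* is a region bounded by a simple closed curve that consists of parts of two edges. A drawing is *non-homotopic* if every lens has a vertex or crossing in its interior. Simple drawings have no lenses and so are non-homotopic.

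Crossings divide the edges into *segments*. A segment is *inner* if both of its ends are crossings. The *cells* are the components of the complement of the drawing. The *type* of a cell $c$ records the cyclic pattern of vertices and crossings on its boundary walk. Let $v(c)$, $e(c)$, and $e_{\rm in}(c)$ count the vertices, the segments (or *sides*), and the inner segments on this walk, with multiplicity. The *size* of $c$ is $\|c\|=e(c)+v(c)$, and $c$ is *large* if $\|c\|\ge5$.

**Lemma 2.** *If a non-homotopic drawing has $n\ge3$ vertices, $m$ edges, and $t$ cells of type $3_0$, then*
$$\sum_{c\text{ large}}(\|c\|-4)=4n-8+t\qquad\text{and}\qquad 2m+3t\le\sum_{c\text{ large}}\bigl(v(c)+e_{\rm in}(c)\bigr).$$

*Proof.* A cell with at most two sides would require a self-crossing edge, an empty lens, or the graph $K_2$. So every cell that is not large has type $3_0$, $4_0$, or $4_1$.

If there are $x$ crossings, then there are $m+2x$ segments and, by Euler's formula, $m+x-n+2$ cells. The sizes add up to $2(m+2x)+2m$. Hence the sum of $\|c\|-4$ over all cells is $4n-8$, which gives the equation.

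Now leave a $3_0$- or $4_1$-cell through an inner side. Whenever you enter a $4_0$-cell, leave it through the opposite side. These steps are reversible, so the walk terminates, and different starting sides give different final sides.

The walk runs in a strip between the two edges that meet at the corner opposite the starting side. The strip does not overlap or touch itself, since neither edge crosses itself. If the walk ended in a $3_0$- or $4_1$-cell, the two edges would meet again there, and the strip would be an empty lens. So it ends at an inner side of a large cell.

Writing $q$ for the number of $4_1$-cells, we get $3t+q\le\sum_{c\text{ large}}e_{\rm in}(c)$. Adding $2m=q+\sum_{c\text{ large}}v(c)$ gives the inequality. ∎

## 3 Drawings of Complete Graphs

The first two constructions prove part 3 of Theorem 1.

**Construction 3.** *For $n\ge4$, there is a simple drawing of $K_n$ in which one cell has size $2n$ and all others have type $3_0$, $4_0$, $5_0$, $4_1$, or $5_2$.*

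*Proof.* Represent the vertices $1,\dots,n$, in this order, by disjoint intervals of a horizontal line, to be contracted to points afterwards. In interval $i$, mark points for the edges to $i-1,\dots,1,n,\dots,i+1$, from left to right. Draw each edge as a $\wedge$ with slopes $\pm1$ between its two marks. Two edges cross exactly if they have four distinct endpoints that alternate, and then they cross once. So the drawing is simple, and the uncrossed cycle $1,\dots,n$ bounds the outer cell, which has size $2n$.

Every other cell at a vertex $v$ lies in the triangle $v-1,v,v+1$ (modulo $n$). Only the edges at $v$ enter this triangle, and they cut it into $4_1$- and $5_2$-cells.

A cell with no vertex is a right-angled polygon, so it has four more convex corners than reflex corners. Crossings are convex corners, so it suffices to show that at most one corner is reflex.

A reflex corner is the peak of an edge $\{i,j\}$, seen from above. Here $1<i<j<n$, because the legs at $1$ and at $n$ are uncrossed. The left leg of $\{i,j+1\}$ and the right leg of $\{i-1,j\}$ start at the marks next to those of $\{i,j\}$ and cross above its peak. They confine the cell to a thin $\wedge$-shaped strip, which contains no other peak. ∎

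**Construction 4.** *For $n\ge12$, there is a simple drawing of $K_n$ in which every edge is crossed. In particular, it is $5_2$-free.*

*Proof.* Joining points in general position on the sphere by shortest arcs gives a simple drawing. For $n=12$, slightly perturb the vertices of a regular icosahedron. Each of its 30 edges crosses the other diagonal of the quadrilateral formed by its two triangles. This accounts for 60 arcs. The other six join almost antipodal points and also cross edges of the icosahedron.

For $n\ge12$ we have $\binom n2>6n-12$, so the drawing of $K_n$ has a $5_0$-cell by Theorem 6. Put the next vertex in general position in this cell. Every new edge is crossed when it leaves the cell. ∎

**Construction 5.** *For $n\ge5$ and every type $\mathfrak c$, some drawing of $K_n$ is $\mathfrak c$-free.*

*Proof.* Start with the drawing from Theorem 11. If it has a cell of type $\mathfrak c$, then $\mathfrak c$ has a crossing and at least three sides. At a crossing of such a cell, twist the two edges so that they cross $2r+1$ times in a row, with this cell and the opposite one gaining $2r$ sides each. For large $r$, neither has type $\mathfrak c$. All new cells have two sides, and the other cells keep their types. Repeat until no cell of type $\mathfrak c$ remains. ∎

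## 4 Drawings without $3_0$- or $5_0$-Cells

**Theorem 6.** *A non-homotopic drawing with $n\ge3$ vertices has at most $10n-20$ edges if it is $3_0$-free, and at most $6n-12$ edges if it is $5_0$-free.*

*Proof.* Every large cell satisfies $v(c)+e_{\rm in}(c)\le\|c\|\le5(\|c\|-4)$. If $t=0$, Lemma 2 therefore gives $2m\le5(4n-8)$.

In a $5_0$-free drawing, every large cell even satisfies $v(c)+e_{\rm in}(c)\le3(\|c\|-4)$. For $\|c\|\ge6$ this follows from $\|c\|\le3(\|c\|-4)$. A cell of size $5$ has a vertex, and hence two sides that are not inner. Now Lemma 2 gives $2m+3t\le3(4n-8+t)$. ∎

Plane triangulations give a linear lower bound for both types. The next construction completes part 1 of Theorem 1.

**Construction 7.** *For infinitely many $n$, there is a simple $5_0$-free drawing with $n$ vertices and $6n-12$ edges.*

*Proof.* Take a 5-connected plane triangulation, for example a $k$-gonal antiprism, $k\ge5$, with a pyramid on each base. Across each of its $3n-6$ edges, draw the other diagonal of the two incident triangles. Do this so that the three diagonals entering a triangle cross pairwise once in it.

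A diagonal parallel to an old edge would give a $K_4$ in the triangulation, and two parallel diagonals would give a $K_{2,3}$. Either yields a separating cycle of length at most four, so there are no parallel edges. A diagonal is not adjacent to the old edge it crosses. Two crossing diagonals share only one triangle, and their endpoints are four consecutive, hence distinct, neighbors of a vertex. So the drawing is simple.

Each triangle is cut into one $3_0$-cell and six cells that have a vertex. ∎

## 5 Drawings without $4_1$-Cells

A $4_1$-cell requires two edges that leave a common vertex and have their first crossings with the same edge. We rule this out with a square *tile* that contains vertices and two kinds of curves. A *strand* joins the left side to the right side. A *stub* joins a vertex to the top or bottom side. The ends of these curves on the boundary are distinct and avoid the corners.

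Fix $k\ge2$ and consider the two sequences
$$A=(k,k,\dots,k)\qquad\text{and}\qquad B=(1,2,\dots,k,\dots,2,1),$$
of lengths $k$ and $2k-1$. Both are palindromes with sum $k^2$.

**Lemma 8.** *There is a tile with $3k-1$ vertices and $k^2$ strands that has the following properties.*

* **(T1)** *Any two curves meet at most once, and no two stubs cross.*
* **(T2)** *Every stub is crossed, and the stubs at a vertex have their first crossings with pairwise different strands.*
* **(T3)** *The ends on each side split into consecutive blocks, with sizes $A$ on the left and top, and sizes $B$ on the right and bottom. A block of stubs consists of all stubs at one vertex. Two strands in a common block are disjoint and share no second block.*

*Proof.* In the rectangle $[0,1]\times[-k-1,k+1]$, draw a straight strand from $(0,a)$ to $(1,b-a)$ for all $a,b\in\{1,\dots,k\}$. On four vertical lines the strands behave as follows.

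| line | $x=0$ | $x=1/3$ | $x=1/2$ | $x=1$ |
|---|---|---|---|---|
| height of the strand | $a$ | $(a+b)/3$ | $b/2$ | $b-a$ |
| numbers of strands through the successive points | $A$ | $B$ | $A$ | $B$ |

Cut off thin margins on the left and right. The strands that had a common end now form a block. They satisfy (T3), because two lines meet at most once.

The vertices are the $k$ points of the strands on $x=1/2$ and the $2k-1$ points on $x=1/3$. From the former draw rays to the top side, and from the latter draw rays to the bottom side. Take all rays parallel and slightly tilted from the vertical. They are then pairwise disjoint and reach each side in the order of their starting points.

Consider a vertex $p$. Choose affine coordinates $(\xi,\eta)$ in which $p$ is the origin and its ray is the positive $\eta$-axis. The strands through $p$ are lines $\eta=s\xi$ with distinct slopes $s$. In a small neighborhood of $p$, push them in the $\eta$-direction so that close to $p$ they follow the lines
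$$\ell_s:\quad\eta=s\xi+\varepsilon(1+s^2).$$
For small $\varepsilon>0$, any two of them still cross exactly once. The vertex $p$ lies in the convex region below all these lines. At $\xi=-2\varepsilon s$, the line $\ell_{s'}$ is higher than $\ell_s$ by $\varepsilon(s'-s)^2$. So the point $p_s$ of $\ell_s$ with this abscissa lies strictly below all the other lines.

For each $s$, draw a stub straight from $p$ to $p_s$, and from there in the direction of the ray to the boundary. Its first crossing is with $\ell_s$, which gives (T2). Each strand meets each line parallel to the rays at most once. Stubs at one vertex do not cross, and stubs at different vertices stay close to disjoint rays. This gives (T1). Finally, $p$ has one stub for each strand that passed through it, so the table gives (T3). ∎

Suppose that copies of the tile, possibly reflected, are glued into a sphere according to the following rule:

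> Each left side is glued to the top side of another tile, and each right side to the bottom side of another tile, with the $k^2$ ends matched in order.

Since $A$ and $B$ are palindromes, blocks are matched with blocks. Each strand extends by two stubs to an edge, which we say *belongs* to the tile of the strand. The resulting drawing has three properties.

* It is $4_1$-free, by (T2).
* Two edges belonging to the same tile meet at most once, by (T1) and (T3). Edges belonging to different tiles meet only where a stub of one crosses the strand of the other. In particular, the graph is simple.
* It is connected. Indeed, the right block of size $k$ contains a strand from every left block, so the edges belonging to one tile form a connected graph. The graphs of neighboring tiles cross, by (T2).

Adding an uncrossed pendant edge only enlarges one cell. Hence the next two constructions give part 2 of Theorem 1 for all large $n$.

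### 5.1 Simple $4_1$-Free Drawings

**Construction 9.** *For every $k\ge2$, there is a simple $4_1$-free drawing with $n=18k-6$ vertices and $6k^2>n^2/54$ edges.*

*Proof.* Arrange six tiles like the six panel groups of a volleyball. Precisely, label the faces of a cube by $\mathbb Z_6$ so that $i$ and $i+3$ are opposite. Put a tile on face $i$ with its left, right, top, and bottom sides towards the faces $i+1$, $i+4$, $i-1$, and $i-4$, respectively. This obeys the gluing rule.

Let $e$ and $f$ belong to different tiles $T$ and $T'$. They can meet only if $T$ and $T'$ are neighbors. In that case the tiles share exactly one side, say the left or right side of $T$. Then exactly one stub of $e$ lies in $T'$, and no stub of $f$ lies in $T$. By (T1), $e$ and $f$ meet at most once. ∎

### 5.2 Non-Homotopic $4_1$-Free Drawings

Construction 9 is already non-homotopic. The following variant is needed only to recover the constant $1/18$ of [4].

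**Construction 10.** *For every $k\ge2$, some simple graph with $n=6k+6$ vertices and $2k^2+4$ edges has a non-homotopic $4_1$-free drawing.*

*Proof.* Glue two tiles along their whole boundaries, using the diagonal reflection that swaps left with top and right with bottom.

The boundary $\gamma$ of a lens is formed by two edges $e,f$ belonging to different tiles. By (T1), $\gamma$ does not stay within one tile. The edge $e$ crosses two opposite sides of the common square boundary once each, and $f$ crosses the other two once each. So $\gamma$ crosses some side exactly once, and the lens contains a corner of the square.

Now put a new vertex at each of the four corners. From each, draw an edge that crosses one old edge and then immediately ends in another new vertex. These edges bound no lens and only enlarge existing cells, and every lens now contains a vertex. ∎

## 6 Drawing All Graphs without Some Cell Type

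**Theorem 11.** *Every connected simple graph $G$ other than $K_3$, $K_4$, and the stars $K_{1,r}$, $r\ge0$, has a simple drawing with a crossing on the boundary of every cell.*

*Proof.* As $G$ is neither a star nor a triangle, it has two disjoint edges. Number the vertices $1,\dots,n$ so that these edges are $\{1,n\}$ and $\{2,3\}$. If $n\ge5$, one of their four endpoints has a neighbor outside these four, so by symmetry we may also assume that $\{3,4\}$ is an edge.

We use the twisted drawing. Place vertex $i$ at the point $(i,0)$. Draw each edge $\{i,j\}$, $i<j$, as the spiral with polar angle $2\pi\tau$ and radius $(1-\tau)i+\tau j$, for $0\le\tau\le1$. The difference of two such radii is an affine function of $\tau$. Hence the drawing is simple, and two edges cross exactly if both endpoints of one lie strictly between the endpoints of the other.

The edge $\{1,n\}$ crosses every edge not adjacent to it, including $\{2,3\}$. The edge $\{2,3\}$ crosses every edge $\{1,j\}$ with $j\ge4$. So the only edges that can be uncrossed are $\{1,2\}$, $\{1,3\}$, and $\{j,n\}$ with $1<j<n$. The only cycle they can form is $1,2,n,3$. For $n=4$, this cycle would give $G=K_4$. For $n\ge5$, its edge $\{2,n\}$ is crossed by $\{3,4\}$.

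Thus the uncrossed edges form a forest. A cell without a crossing would have its boundary in this forest. Since a forest does not separate the sphere, the cell would contain every point outside the forest. This is impossible, as the drawing has a crossing. ∎

The characterization in [4] follows as it does there. For $r\ge2$, let $\mathfrak c_r$ be the type with $r$ vertices and no crossing.

**Corollary 12.** *A connected simple graph $G$ has no simple $\mathfrak c_r$-free drawing if and only if $r=3$ and $G=K_3$, or $r$ is even and $G=K_{1,r/2}$.*

*Proof.* By Theorem 11, only $K_3$, $K_4$, and the stars remain. A plane drawing of $K_4$ has only $\mathfrak c_3$-cells, and a square with its diagonals has none. Simple drawings of $K_3$ and of $K_{1,s}$, $s\ge1$, have no crossings, so all their cells have type $\mathfrak c_3$ and $\mathfrak c_{2s}$, respectively. A single vertex avoids every $\mathfrak c_r$. ∎

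## 7 Concluding Remarks

By Theorem 1, forbidding any type other than $4_0$ in simple drawings gives edge density $\Theta(n)$ or $\Theta(n^2)$. The question from [4] about the remaining type stays open.

**Problem 13.** *What is the order of growth of the edge density of simple $4_0$-free drawings?*

We have not tried to optimize the constant in Construction 9.

**Problem 14.** *Does $K_n$ have a simple $4_1$-free drawing for all large $n$?*

## References

[1] E. Ackerman and G. Tardos. On the maximum number of edges in quasi-planar graphs. *J. Combin. Theory Ser. A* 114 (2007), 563–571.

[2] M. Balko, A. Brötzner, F. Klute, and J. Tkadlec. Faces in rectilinear drawings of complete graphs. arXiv:2507.00313, 2025.

[3] V. Dujmović, J. Gudmundsson, P. Morin, and T. Wolle. Notes on large angle crossing graphs. *Chicago J. Theoret. Comput. Sci.*, 2011.

[4] B. Hahn, T. Ueckerdt, and B. Vogtenhuber. Edge densities of drawings of graphs with one forbidden cell. *J. Graph Algorithms Appl.* 30(2) (2026), 149–173. arXiv:2508.16368.

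[5] H. Harborth and I. Mengersen. Edges without crossings in drawings of complete graphs. *J. Combin. Theory Ser. B* 17 (1974), 299–311.

[6] H. Harborth and I. Mengersen. Drawings of the complete graph with maximum number of crossings. *Congr. Numer.* 88 (1992), 225–228.

[7] M. Kaufmann, B. Klemz, K. Knorr, M. M. Reddy, F. Schröder, and T. Ueckerdt. The Density Formula: One lemma to bound them all. In *Proc. GD 2024*, LIPIcs 320. arXiv:2311.06193.

[8] J. Pach, J. Solymosi, and G. Tóth. Unavoidable configurations in complete topological graphs. *Discrete Comput. Geom.* 30 (2003), 311–320.
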